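\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Chiral extensions of regular polytopes}
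\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abstract polytope is chiral if it has all combinatorial rotations but no reflection.
We determine which regular polytopes, finite or infinite, occur as facets of chiral polytopes.
The answer is a condition on the automorphism group of the prospective facet, and a finite polytope that satisfies it is the facet of infinitely many finite chiral polytopes.
As a consequence, the only regular toroids without a chiral extension are $\{6,3\}_{(1,1)}$ and $\{4,3^{d-2},4\}_{(2,0,\dots,0)}$, $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Abstract polytopes are partially ordered sets modelled on the face lattices of convex polytopes and tessellations. A polytope of rank $n+1$ is assembled from polytopes of rank $n$, its \emph{facets}. When these are all isomorphic to $\cK$, it is called an \emph{extension} of $\cK$. One may then ask which polytopes have an extension with a prescribed kind of symmetry. For regular extensions there is no obstruction: every regular polytope has a universal regular extension \cite{Schulte83}, and every finite one has finite regular extensions (see \cite{Danzer,ARP}).

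The situation is different for chiral polytopes, introduced by Schulte and Weiss in \cite{SW91}. Even their existence in every rank was established only in 2010, by Pellicer \cite{Pellicer10}. The facets of a chiral polytope are either orientably regular, or chiral with regular facets. In the second case the extension problem is solved. Every chiral polytope with regular facets has a chiral extension \cite{SW95}, and a finite one if it is itself finite \cite{CP14}.

For an orientably regular polytope $\cK$ the extension no longer inherits its chirality from $\cK$, and the problem has been settled only for particular families (see \cite{Pellicer12} and \cite[Section 3]{Cunningham17} for the question). Pellicer's construction applies to certain specially built regular polytopes. Conder, Hubard, O'Reilly-Regueiro and Pellicer extended the tetrahedron \cite{CHOP}, and the first three of these authors extended all simplices of higher rank \cite{CHO}, in both cases with alternating and symmetric automorphism groups. Montero and Toledo \cite{MT} extended the cubic toroids $\{4,3^{d-2},4\}_{(a^k,0^{d-k})}$ with $a\geq 6d+1$. In the negative direction, Cunningham \cite[Theorem 3.2]{Cunningham17} proved that $\cK$ has no finite chiral extension if each of its edges is incident with each of its facets.

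In this paper we solve the problem for all orientably regular polytopes (Theorem~\ref{thm:detailed} is a fuller statement).

\begin{thm}\label{thm:main}
An orientably regular polytope $\cK$ of rank $n\geq3$ has a chiral extension if and only if there are a finite set $S$ of at least two facets of $\cK$ and an automorphism $\gamma$ of $\cK$ such that
\begin{enumerate}
\item[(T1)] $\gamma$ fixes every face that is incident with all the facets in $S$;
\item[(T2)] an automorphism that fixes each facet in $S$ commutes with $\gamma$ if and only if it preserves the orientation.
\end{enumerate}
If $\cK$ is finite, then $S$ may be taken to be the set of all facets, and the condition implies that $\cK$ has infinitely many finite chiral extensions.
\end{thm}

The choice $\gamma=1$ shows that a finite $\cK$ has finite chiral extensions as soon as every orientation-reversing automorphism moves some facet. This covers all regular convex polytopes, and it is the whole answer in rank $3$. In each higher rank there are polytopes without a chiral extension which are not even \emph{flat} (a polytope is flat if every vertex is incident with every facet). There are also polytopes that have a chiral extension only by virtue of some $\gamma\neq1$. For toroids we obtain the following sharp form of the theorem of Montero and Toledo.

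\begin{thm}\label{thm:toroids}
The regular toroids $\{6,3\}_{(1,1)}$ and $\{4,3^{d-2},4\}_{(2,0,\dots,0)}$, $d\geq2$, have no chiral extension. Every other regular toroid of rank at least $3$ has infinitely many finite chiral extensions.
\end{thm}

We work throughout in the group of Schulte's universal extension. For finite $\cK$ we construct a permutation representation of its rotation subgroup by gluing copies of $\cK$, in the tradition of \cite{Pellicer10,CP14,MT}. Long cycles of prime length are also used in \cite{MT}, and Jordan's theorem is the standard tool for recognising alternating groups in such constructions. For infinite $\cK$ we use small cancellation theory. This is in the spirit of the work of Minasyan and Osin on normal automorphisms \cite{MO}. Related methods were recently used by Piedade and Tranchida \cite{PT} to build infinite two-orbit polytopes of type $\{\infty,\dots,\infty\}$.

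\section{Preliminaries}

\subsection{Regular abstract polytopes}

We follow the terminology of \cite{ARP}. Throughout, $\cK$ is an orientably regular polytope of rank $n\geq 3$ with base flag $G_0<\dots<G_{n-1}$. Its automorphism group $W=\langle\rho_0,\dots,\rho_{n-1}\rangle$ acts on the faces from the left. Let $\cS$ be the set of facets, let $s_0=G_{n-1}$, and let $H=\langle\rho_0,\dots,\rho_{n-2}\rangle$ be the stabiliser of $s_0$. For $1\leq j\leq n-1$ put
\[W_j=\langle\rho_j,\dots,\rho_{n-1}\rangle,\qquad \cS_j=W_js_0.\]
Then $W_j$ is the stabiliser of the chain $G_0<\dots<G_{j-1}$, and $\cS_j$ is the set of facets incident with $G_{j-1}$.

Orientability means that there is a homomorphism $\sgn\colon W\to\{\pm1\}$ sending every $\rho_i$ to $-1$. We speak of \emph{even} and \emph{odd} elements accordingly, and write $X^+$ for the group of even elements of a subgroup $X$. The stabiliser of a face contains an odd element, so $W^+$ is transitive on the faces of each rank. For $S\subseteq\cS$ let $Z_S$ be the group of automorphisms that fix each member of $S$. We abbreviate $Z_{\cS}$ to $Z$. Both $Z$ and $Z^+$ are normal in $W$.

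\subsection{Rotary polytopes}

A polytope is \emph{chiral} if it has two orbits of flags and adjacent flags lie in different orbits. Chiral and orientably regular polytopes are both described by their rotation groups. The rotation group of $\cK$ is $W^+$, with distinguished generators $\sigma_i=\rho_{i-1}\rho_i$. We need the following part of the theory.

\begin{thm}[{\cite[Theorem 1 and Lemma 10]{SW91}}]\label{thm:SW}
Let $\Gamma=\langle\sigma_1,\dots,\sigma_n\rangle$, where $\sigma_n\neq1$ and $\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ is $W^+$ with its distinguished generators. Suppose that, for $1\leq j\leq n-1$,
\begin{gather}
(\sigma_j\cdots\sigma_n)^2=1,\label{eq:rels}\\
W^+\cap\langle\sigma_{j+1},\dots,\sigma_n\rangle=W_j^+.\label{eq:IP}
\end{gather}
Then $\Gamma$ is the rotation group of a chiral or orientably regular extension $\cP(\Gamma)$ of $\cK$. This extension is regular if and only if $\Gamma$ has an automorphism with $\sigma_1\mapsto\sigma_1^{-1}$, $\sigma_2\mapsto\sigma_1^2\sigma_2$ and $\sigma_i\mapsto\sigma_i$ for $i\geq3$. Every chiral extension of $\cK$ arises in this way.
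\end{thm}

\subsection{Extensions of regular polytopes}\label{sec:universal}

Let $E$ be the free product of groups $\langle e_s\rangle$ of order $2$, one for each $s\in\cS$. Define
\[U=E\rtimes W,\qquad we_sw^{-1}=e_{ws},\qquad \rho_n=e_{s_0}.\]
This is the group of the universal extension of $\cK$. We extend $\sgn$ to $U$ by making each $e_s$ odd, and we put $\sigma_n=\rho_{n-1}\rho_n$. With $E_j=\langle e_s:s\in\cS_j\rangle$ we have
\[U_j:=\langle\rho_j,\dots,\rho_n\rangle=E_j\rtimes W_j,\qquad U_j^+=\langle\sigma_{j+1},\dots,\sigma_n\rangle.\]

Let $T$ be the tree with vertex set $U/W$ and base vertex $o=W$ in which, for $f\in E$ and $s\in\cS$, the vertices $fo$ and $fe_so$ are joined by an edge labelled $s$. The group $U$ acts on $T$, and $E$ acts regularly on the vertices. An element $fw$, with $f\in E$ and $w\in W$, takes edges labelled $s$ to edges labelled $ws$. The group $U$ is transitive on half-edges, with stabiliser $H$. As $H$ contains an odd element, $U^+$ is transitive on half-edges too. Hence \cite[Section I.4]{Serre}
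\begin{equation}\label{eq:amalgam}
U^+=W^+*_{H^+}\langle H^+,\tau\rangle,\qquad \tau=\rho_0\rho_n=\sigma_1\cdots\sigma_n,
\end{equation}
and the barycentric subdivision of $T$ is the Bass--Serre tree of this amalgam. In other words, $U^+$ is obtained from $W^+$ by adjoining a generator $\tau$ subject to
\begin{equation}\label{eq:tau}
\tau^2=1,\qquad \tau h\tau=\rho_0h\rho_0\quad(h\in H^+).
\end{equation}

\begin{prop}\label{prop:N}
The chiral extensions of $\cK$ are the polytopes $\cP(U^+/N)$, where $N$ is a normal subgroup of $U^+$ such that
\begin{enumerate}
\item[(N1)] $N\cap W=1$;
\item[(N2)] if $1\leq j\leq n-1$, $f\in E_j$, $w\in W$ and $fw\in N$, then $w\in W_j$;
\item[(N3)] $N$ is not normal in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $H^+$ is generated by the elements $\rho_0\rho_i=\sigma_1\cdots\sigma_i$ with $1\leq i\leq n-2$, and $\rho_0$ inverts each of them. Thus \eqref{eq:tau} is equivalent to \eqref{eq:rels}, and the groups $\Gamma$ that contain $W^+$ and satisfy \eqref{eq:rels} are the quotients $U^+/N$ with (N1).

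For such a quotient, \eqref{eq:IP} says that if $u\in U_j^+$, $w'\in W^+$ and $uw'\in N$, then $w'\in W_j$. This follows from (N2) on writing $u=fv$ with $f\in E_j$ and $v\in W_j$. Conversely, it implies (N2), because an even element $fw$ equals either $f\cdot w$ or $f\rho_{n-1}\cdot\rho_{n-1}w$ with both factors even.

Conjugation by $\rho_0$ acts on $\sigma_1,\dots,\sigma_n$ as in Theorem~\ref{thm:SW}. So the automorphism described there exists precisely when $\rho_0$ normalises $N$, that is, when (N3) fails.

Finally, (N3) forces $\sigma_n^2\notin N$. Otherwise $N$ would contain $e_se_{s'}$ for any two facets with a common $(n-2)$-face, and hence all of $E^+$. Since $\rho_n$ is central modulo $E^+$, it would then normalise $N$.
\end{proof}

\section{A necessary condition}

\begin{defn}
A \emph{twist} of $\cK$ is a pair $(S,\gamma)$, where $S$ is a finite set of at least two facets and $\gamma\in W$, that satisfies (T1) and (T2).
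\end{defn}

Condition (T2) says that the centraliser of $\gamma$ in $Z_S$ is $Z_S^+$. Both conditions remain true when $S$ is enlarged. In particular, if a finite polytope has a twist, then it has one with $S=\cS$.

\begin{prop}\label{prop:necessary}
If $\cK$ has a chiral extension, then it has a twist.
\end{prop}

\begin{proof}
Let $N$ be as in Proposition~\ref{prop:N}. By (N3) there is an $x\in N$ with $\rho_0x\rho_0\notin N$. Then no conjugate of $x$ by an odd element lies in $N$. Write $x=f\gamma$ with $f\in E$ and $\gamma\in W$, and choose a finite set $S$ of at least two facets such that $f\in\langle e_s:s\in S\rangle$.

Every $z\in Z_S$ commutes with $f$, so
\begin{equation}\label{eq:commutator}
x^{-1}zxz^{-1}=\gamma^{-1}z\gamma z^{-1}\in W.
\end{equation}
If $z$ is even, this element lies in $N$ and is trivial by (N1). If $z$ is odd, it does not lie in $N$ and so is not trivial. This is (T2).

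Let $G$ be a proper face incident with all members of $S$. Its rank is $j-1$ for some $1\leq j\leq n-1$. Choose $w\in W^+$ with $wG=G_{j-1}$. Then $wS\subseteq\cS_j$, so $wfw^{-1}\in E_j$. Applying (N2) to $wxw^{-1}$ gives $w\gamma w^{-1}\in W_j$. Hence $\gamma$ fixes $G$, which is (T1).
\end{proof}

The next lemma recovers Cunningham's obstruction, now for infinite extensions as well.

\begin{lem}\label{lem:three}
If every edge of $\cK$ is incident with every facet, then $\cK$ has no twist. In particular, a polytope with a twist has at least three facets.
\end{lem}

\begin{proof}
The hypothesis gives $\cS=W_2s_0$. As $\rho_0$ fixes $s_0$ and commutes with $W_2$, it fixes every facet. If $\gamma$ satisfies (T1), it fixes $G_0$ and $G_1$. So it lies in $W_2$ and commutes with $\rho_0$, contrary to (T2). If there are only two facets, then every $(n-2)$-face, and therefore every edge, is incident with both.
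\end{proof}

\section{Chiral extensions of finite polytopes}

In this section $\cK$ is finite and $(\cS,\gamma)$ is a twist. We write $m=|\cS|\geq3$ and $\cS^*=\cS\sm\{s_0\}$. The group $E^+$ is free on the elements $e_{s_0}e_s$ with $s\in\cS^*$.

\subsection{Metabelian covers}

We begin with a short construction for the case $Z=Z^+$, which already suffices for Theorem~\ref{thm:toroids}. For another use of abelian covers in this subject, see \cite{CZ}.

\begin{prop}\label{prop:metabelian}
If $Z=Z^+$, then $\cK$ has infinitely many finite chiral extensions whose automorphism group has a metabelian normal subgroup with quotient $W$.
\end{prop}

\begin{proof}
Take a prime $p>2^{m+2}$ and a generator $\theta$ of $\bF_p^\times$. Assign the numbers $2,4,\dots,2^m$ bijectively to the facets, $s\mapsto a_s$. The differences $a_{s'}-a_s$ with $s\neq s'$ are pairwise distinct modulo $p-1$.

Let $\psi\colon E^+\to\mathrm{AGL}(1,p)$ send $e_{s_0}e_s$ to an affine map with multiplier $\theta^{a_s-a_{s_0}}$. We choose two of these maps to have different fixed points, so that $\psi(E^+)$ is not abelian. Let $\xi\colon E^+\to\bF_p^\times$ be the multiplier of $\psi$, so that $\xi(e_se_{s'})=\theta^{a_{s'}-a_s}$. For $u\in U$ put $\psi^u(y)=\psi(uyu^{-1})$, and define $\xi^u$ likewise. Conjugation by any $e_r$ inverts the abelianisation of $E^+$. Hence, for $f\in E$ and $w\in W$,
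\[\xi^{fw}(e_se_{s'})=\theta^{\sgn(f)(a_{ws'}-a_{ws})}.\]
Suppose that $\xi^{fw}=\xi$. If $f$ is odd, then $w$ interchanges every two facets, which is impossible as $m\geq3$. So $f$ is even and $w\in Z=Z^+$. Thus no odd element of $U$ fixes $\xi$.

Let $N=\bigcap_{u\in U^+}\ker\psi^u$ and $M=\bigcap_{u\in U^+}\ker\xi^u$. Since $\xi^{\rho_n}=\xi^{-1}$, the group $M$ is normal in $U$. The $\bF_pE^+$-module $M/N$ embeds in a direct sum of one-dimensional modules with characters $\xi^u$, $u\in U^+$. The character $\xi$ occurs in $M/N$, because $M\geq[E^+,E^+]$ and so $\psi(M)\neq1$. If $N$ were normal in $U$, then $\xi^{\rho_0}$ would occur too, and an odd element would fix $\xi$. This proves (N3). Conditions (N1) and (N2) hold because $N\leq E$. Finally, $E^+/N$ is finite and metabelian of order divisible by $p$, and $U^+/E^+\cong W$.
\end{proof}

\subsection{A permutation representation}

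If $Z$ contains an odd element, then every subgroup of $E^+$ that is normal in $U^+$ is normal in $U$, so the method above cannot work. We shall instead construct a finite permutation representation of $U^+$ whose kernel meets the coset $E\gamma$. The construction applies to any twist. Permutations act on the right.

Put $\eta=1/(4m|W|)$ and let $L$ be a large odd integer. By the prime number theorem we can choose distinct primes $p_s$, $s\in\cS^*$, between $(1+\eta)L$ and $(1+2\eta)L$. Let $C=\bZ/L\bZ$ and let $c_{s_0}$ be the cycle $i\mapsto i+1$ on $C$. Choose distinct points $o_s\in C$, $s\in\cS^*$, two of which are $0$ and $1$. Take pairwise disjoint sets $C_s$ with
\[C_s\cap C=\{o_s\},\qquad |C\cup C_s|=p_s,\]
and let $c_s$ be a cycle with support $C_s$. All these cycles have odd length.

Let $I_1$ be the union of $C$ and the sets $C_s$. Add fewer than $|W|$ new points to $I_1$ to obtain a set $I$ whose size is divisible by $|W|$. For large $L$ we have
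\begin{equation}\label{eq:small}
|W|\,(|I|-L+m)<L.
\end{equation}

The group $W$ acts freely on $\Omega=I\times W$ by $(i,w)g=(i,wg)$. We call $I\times\{w\}$ the \emph{level} $w$. One may think of $\Omega$ as the set of flags of $|I|$ copies of $\cK$, and of a pair $(i,r)\in I\times\cS$ as the facet $r$ of the copy $i$. Such a pair is \emph{admissible} if $i\notin I_1$, or if $i\in C_s\sm C$ for some $s\in\cS^*$ and $r\notin\{s_0,s\}$.

A \emph{link} is a quadruple $(i,i',a,r)\in I\times I\times W\times\cS$ such that $(i,r)$ and $(i',ar)$ are admissible. Its \emph{ends} are $i$ and $i'$. We fix a family of links consisting of
\begin{itemize}
\item one link $(i,i',a,r)$ with $i,i'\in I_1$ for each $a\in W$;
\item one link $(i,i',1,r)$ with $i\in I_1$ for each $i'\in I\sm I_1$.
\end{itemize}
We require that all their ends be distinct, and that each $C_s\sm C$ contain a point that is not an end. This is possible. Since $m\geq3$, for every $a$ there is an $r$ with $r\neq s_0\neq ar$, and every facet other than $s_0$ is admissible at all points of some $C_s\sm C$. Each of these sets has more than $\eta L$ points, while there are fewer than $4|W|$ ends.

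For $s\in\cS$ define a permutation $b_s$ of $\Omega$ by
\[(i,w)b_s=\bigl(i\,c_{ws}^{\sgn(w)},\,w\bigr).\]
Let $d_s$ be the involution that interchanges $(i,w)$ and $(i',aw)$ for each link $(i,i',a,r)$ of the family and each $w$ with $ws=r$, and fixes all other points. If $(i,r)$ is admissible then $c_r$ fixes $i$, so $b_s$ and $d_s$ have disjoint supports. Put $t_s=b_sd_s$. From the definitions,
\begin{equation}\label{eq:conj}
gt_sg^{-1}=t_{gs}^{\sgn(g)}\qquad(g\in W).
\end{equation}
In particular $\rho_0t_{s_0}$ satisfies the relations \eqref{eq:tau}. So the action of $W^+$ extends to a homomorphism $\pi\colon U^+\to\sym(\Omega)$ with $\pi(\tau)=\rho_0t_{s_0}$. By \eqref{eq:conj} we have $\pi(we_s)=wt_s$ for all odd $w\in W$. It follows that
\begin{equation}\label{eq:pi}
\pi(e_{r_1}\cdots e_{r_l}w)=t_{r_1}^{-1}t_{r_2}t_{r_3}^{-1}\cdots t_{r_l}^{(-1)^l}w
\end{equation}
whenever $r_1,\dots,r_l\in\cS$, $w\in W$ and $\sgn(w)=(-1)^l$.

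Let $Q=\pi(E^+)$, a normal subgroup of $\pi(U^+)$, and let $\Sigma$ be the centraliser of $Z^+$ in $\sym(\Omega)$. Then $\Sigma$ contains every $t_s$ by \eqref{eq:conj}, and it contains $\gamma$ by (T2). Our aim is to show that these permutations lie in $Q$. For $s\in\cS^*$ put $u_s=c_{s_0}^{-1}c_s$. This is a $p_s$-cycle with support $C\cup C_s$.

\begin{lem}\label{lem:alt}
The permutations $u_s$ generate $\alt(I_1)$, and no automorphism of this group inverts all of them.
\end{lem}

\begin{proof}
The $u_s$ are even and generate a transitive group. As $|I_1|/2<p_s\leq|I_1|-3$, this group is primitive. By Jordan's theorem \cite[Theorem 13.9]{Wielandt}, a primitive group that contains a cycle of prime length fixing at least three points contains the alternating group.

An automorphism inverting every $u_s$ is induced by some $\beta\in\sym(I_1)$. This $\beta$ preserves the support of each $u_s$, and hence the intersection $C$ of these supports. The only point that $u_s$ moves out of $C$ is $o_s+1$, and the only point that $u_s^{-1}$ moves out of $C$ is $o_s$. So $\beta$ interchanges $o_s$ and $o_s+1$. Taking $o_s=0$ and $o_s=1$ shows that $\beta$ sends $1$ both to $0$ and to $2$, which is absurd.
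\end{proof}

\begin{lem}\label{lem:gs}
For each $s\in\cS^*$ some power $g_s$ of $\pi(e_{s_0}e_s)$ has the following properties. It preserves every level and is supported in $I_1\times W$. It is trivial on the level $w$ unless $w\{s_0,s\}=\{s_0,s\}$. On the level $w\in Z$ it acts as $u_s$ if $w$ is even, and as $c_{s_0}u_s^{-1}c_{s_0}^{-1}$ if $w$ is odd.
\end{lem}

\begin{proof}
We examine the cycles of $\pi(e_{s_0}e_s)=t_{s_0}^{-1}t_s$. Suppose that $w\{s_0,s\}=\{s_0,r\}$ for some $r\in\cS^*$. For $i\in C\cup C_r$, neither $(i,s_0)$ nor $(i,r)$ is admissible. Hence $t_{s_0}$ and $t_s$ act on $(C\cup C_r)\times\{w\}$ as $c_{s_0}^{\sgn(w)}$ and $c_r^{\sgn(w)}$, in some order. So this set is a cycle of $t_{s_0}^{-1}t_s$, of length $p_r$.

Now let $(i,w)$ lie in none of these cycles, where $i\in C$ is not one of the points $o_r$. Then $s_0\notin w\{s_0,s\}$, so $(i,w)$ is fixed. By \eqref{eq:small}, all remaining cycles have length less than $L$. It suffices to take an exponent that is congruent to $1$ modulo $p_s$ and divisible by $L!$ and by the other primes $p_r$.
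\end{proof}

For $w\in W$ let $A_w\cong\alt(I_1)$ be the group of permutations that act as one and the same even permutation of $I_1$ on all levels in $wZ^+$, and fix all other points. Let $J=\langle g_s:s\in\cS^*\rangle\leq Q$, and let $\pr_w\colon J\to\sym(I_1)$ be the action on the level $w$.

By Lemma~\ref{lem:alt}, the image of $\pr_1$ is the non-abelian simple group $\alt(I_1)$. We shall use the following observation twice. If two normal subgroups of $J$ are each mapped onto $\alt(I_1)$ by $\pr_1$, then so is their intersection, since it contains their commutator.

\begin{lem}\label{lem:levels}
We have $A_w\leq Q$ for all $w\in W$.
\end{lem}

\begin{proof}
We claim that $\pr_1(\ker\pr_w)\neq1$ for $w\notin Z^+$. If $w\notin Z$ then, as $m\geq3$, it moves one of the pairs $\{s_0,s\}$, and so $g_s\in\ker\pr_w$. If $w\in Z\sm Z^+$, then $\pr_w$ is also onto $\alt(I_1)$. Were $\ker\pr_w$ contained in $\ker\pr_1$, the two kernels would be equal. Then $u_s\mapsto c_{s_0}u_s^{-1}c_{s_0}^{-1}$ would define an automorphism of $\alt(I_1)$, contrary to Lemma~\ref{lem:alt}. This proves the claim.

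By simplicity and the observation above, $\pr_1$ maps $\bigcap_{w\notin Z^+}\ker\pr_w$ onto $\alt(I_1)$. As $J\leq\Sigma$, this intersection is $A_1$, and so $A_1\leq Q$. On $I_1\times\rho_0Z^+$ the permutation $t_{s_0}$ acts as $c_{s_0}^{-1}$. Hence conjugation by $\pi(\tau)=\rho_0t_{s_0}$ takes $A_1$ to $A_{\rho_0}$. Conjugating these two groups by $W^+$ gives all the $A_w$.
\end{proof}

For points $\omega_1,\omega_2,\omega_3$ in different $Z^+$-orbits write
\[[\omega_1,\omega_2,\omega_3]=\prod_{z\in Z^+}(\omega_1z\ \ \omega_2z\ \ \omega_3z).\]
These permutations generate a normal subgroup $P$ of $\Sigma$.

\begin{lem}\label{lem:P}
We have $P\leq Q$. Moreover, $P$ contains $\gamma$ and every $t_s$.
\end{lem}

\begin{proof}
Each $b_s$ lies in the product of the groups $A_w$, and hence in $P\cap Q$. Since $t_s^{-1}t_{s'}=b_s^{-1}d_sd_{s'}b_{s'}$, it follows that $d_sd_{s'}\in Q$ for all $s,s'\in\cS$.

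Fix two points $\omega_1,\omega_2\in C\times\{1\}$, and let $\Omega'$ be the complement of their $Z^+$-orbits. Let $D\leq Q$ be the stabiliser of both points. It contains every $d_sd_{s'}$. By Lemma~\ref{lem:levels}, each set $(I_1\times\{w\})\cap\Omega'$ lies in one orbit of $D$. Given a link $(i,i',a,r)$ of the family and any $w\in W$, put $s=w^{-1}r$ and take $s'\neq s$. Then $d_s$ sends $(i,w)$ to $(i',aw)$, and $d_{s'}$ fixes this point because $i'$ is an end of only one link. So $(i,w)$ and $(i',aw)$ lie in the same orbit of $D$. By the choice of the links, $D$ is transitive on $\Omega'$.

The group $A_1$ contains an element $[\omega_1,\omega_2,\omega]$. Conjugating by $D$, we see that $Q$ contains this element for every $\omega\in\Omega'$. So if $\Delta$ is a transversal of the $Z^+$-orbits that contains $\omega_1$ and $\omega_2$, then $Q$ contains $\alt(\Delta)$, extended $Z^+$-equivariantly to $\Omega$. Any generator of $P$ can be conjugated by an element of this group to one supported in $\Omega'$. The conjugate belongs to $\alt(\Delta')$ for another such transversal $\Delta'$. Thus $P\leq Q$.

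The group $\Sigma$ is generated by elements that are supported on at most two $Z^+$-orbits. Given two such elements, a $P$-conjugate of one has support disjoint from that of the other. Hence $\Sigma/P$ is abelian.

Now $\gamma$ is the product of its restrictions to the sets $\{i\}\times W$. These are conjugate in $\Sigma$, and their number $|I|$ is a multiple of their order. So $\gamma\in P$. Similarly, $d_s$ is a product of involutions that each interchange two $Z^+$-orbits, and all such involutions are conjugate in $\Sigma$. Each link contributes $|H|/|Z^+|$ of them, which is an even number since $Z^+\leq H^+$. So $d_s\in P$, and therefore $t_s\in P$.
\end{proof}

\subsection{Chirality and the intersection property}

Let $Y$ be the group of automorphisms of $\cK$ that fix every face incident with all the facets. It is normal in $W$ and contains $\gamma$ by (T1). Define
\[N=\ker\pi\cap EY.\]
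This is a normal subgroup of finite index in $U^+$.

\begin{prop}\label{prop:finite}
The group $N$ satisfies {\rm(N1)}, {\rm(N2)} and {\rm(N3)}. If $Z=1$ and $\cK$ is not flat, then $U^+/N\cong\alt(\Omega)$.
\end{prop}

\begin{proof}
Condition (N1) holds because $W^+$ acts freely on $\Omega$.

We prove (N3) next, supposing for a contradiction that $N$ is normal in $U$. By Lemma~\ref{lem:P}, the group $Q$ contains $\pi(\gamma)=\gamma$ if $\gamma$ is even, and $\pi(e_{s_0}\gamma)=t_{s_0}^{-1}\gamma$ if $\gamma$ is odd. In either case $N$ contains an element $x\in E\gamma$. If $Z$ contains an odd element $z$, then \eqref{eq:commutator} and (T2) give a non-trivial element of $N\cap W$, which is impossible.

So $Z=Z^+$. We have $N\cap E^+=\ker\pi\cap E^+$, and therefore conjugation by $e_{s_0}$ induces an automorphism of $Q$. It inverts each $g_s$, and so restricts to an automorphism $\varphi$ of $J$. The intersection of the normal closures in $J$ of the elements $g_s$ is $\varphi$-invariant. It is trivial on all levels outside $Z$, and $\pr_1$ maps it onto $\alt(I_1)$, so it equals $A_1$. Hence $\varphi$ preserves the centraliser of $A_1$ in $J$, which is $\ker\pr_1$. Thus $\varphi$ induces an automorphism of $\alt(I_1)$ inverting each $u_s$, contrary to Lemma~\ref{lem:alt}.

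To prove (N2), let $fw\in N$ with $f\in E_j$ and $w\in W$. If $\cS_j=\cS$, then $G_0,\dots,G_{j-1}$ are incident with all facets, and $w\in Y\leq W_j$. Otherwise choose $r\notin\cS_j$, and note that $r\neq s_0$. Take a point $i\in C_r\sm C$ that is not an end of a link. Then $t_s$ fixes $(i,1)$ for every $s\neq r$. By \eqref{eq:pi}, $\pi(fw)$ sends $(i,1)$ to $(i,w)$, and hence $w=1$.

Finally, if $\cK$ is not flat, then $Y=W$ and $N=\ker\pi$. If also $Z=1$, then $P=\alt(\Omega)$. This group contains each $t_s$, and it contains $W$ because $|I|$ is even. So $\pi(U^+)=\alt(\Omega)$.
\end{proof}

\section{Chiral extensions of infinite polytopes}

In this section $\cK$ need not be finite, and $(S,\gamma)$ is a twist. By Lemma~\ref{lem:three} we may enlarge $S$ so that $S=\{s_1,\dots,s_q\}$ with $q\geq3$. We shall take for $N$ the normal closure of a single long element.

\subsection{The relator}

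For a large integer $K$ consider the following word in the alphabet $S$:
\[\mathbf f=B_1B_2\cdots B_K\,\mathbf y,\qquad B_k=(s_1s_2)^{k+2}s_3\cdots s_q.\]
Here $\mathbf y$ is a word of length $2$ or $3$. We choose it so that consecutive letters of $\mathbf f$ are distinct, the last letter is not $\gamma s_1$, and the length $\ell$ of $\mathbf f$ satisfies $(-1)^\ell=\sgn(\gamma)$. Put $\ell_0=5(2K+q+2)$. Every subword of $\mathbf f$ of length at least $\ell_0$ contains three consecutive blocks $B_k$. Since $\ell\geq K^2$, we may assume that $\ell>100\ell_0$.

Let $f\in E$ be obtained from $\mathbf f$ by replacing each letter $s$ by $e_s$, and put $x=f\gamma\in U^+$. By (T2), $x$ commutes with $Z_S^+$. The path $\lambda$ in $T$ from $o$ to $xo$ is labelled by $\mathbf f$, and $x^i\lambda$ is labelled by $\gamma^i\mathbf f$. By the choice of the last letter, these paths join without backtracking. They form a line $\alpha$, the axis of $x$, along which $x$ translates by $\ell$.

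\begin{lem}\label{lem:overlap}
Let $u\in U$ and suppose that $u\alpha\cap\alpha$ contains a path of length $3\ell_0$. Then $u\in x^kZ_Sx^{-i}$ for some integers $i$ and $k$. In particular, if $u$ is even, then it commutes with $x$.
\end{lem}

\begin{proof}
The vertices $x^ko$ and $ux^io$ cut the given path into at most three parts. So some $x^k\lambda\cap ux^i\lambda$ contains a path of length $\ell_0$. Write $x^{-k}ux^i=f'w$ with $f'\in E$ and $w\in W$. This element carries a subpath $\mu$ of $\lambda$ of length $\ell_0$ onto a subpath of $\lambda$, and it changes the labels by $w$.

Call a word \emph{alternating} if it has the form $rr'rr'\cdots$. This property is preserved by relabelling and by reversal. The maximal alternating subwords of $\mathbf f$ of length at least $6$ are exactly the words $(s_1s_2)^{h+2}$ at the beginnings of the blocks $B_h$, and they have distinct lengths. The label of $\mu$ contains two of them, each with its neighbouring letter on both sides. So $f'w$ preserves each of the two corresponding paths, and therefore fixes $\mu$ pointwise.

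All members of $S$ occur as labels on $\mu$, so $w\in Z_S$. Then $w$ fixes $\lambda$ pointwise, and so $f'$ fixes a vertex. Thus $f'=1$. If $u$ is even, then $w\in Z_S^+$ commutes with $x$.
\end{proof}

Let $N$ be the normal closure of $x$ in $U^+$. We use Greendlinger's lemma for the amalgam \eqref{eq:amalgam}, with $|\cdot|$ denoting syllable length. Recall that a product is \emph{reduced} if the lengths of its factors add up. It is \emph{semi-reduced} if adjacent syllables may merge but do not cancel. An element of length greater than $1$ is \emph{cyclically reduced} if its first and last syllables lie in different factors, and \emph{weakly cyclically reduced} if the product of its last and first syllables is not in $H^+$.

Let $R$ be the set of weakly cyclically reduced conjugates of $x^{\pm1}$. An element $b$ is a \emph{piece} if there are distinct $r,r'\in R$ with semi-reduced forms $r=bc$ and $r'=bc'$. We need the following case of \cite[Theorem V.11.2]{LS}.

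\begin{quote}
Suppose that every $r\in R$ has $|r|>12$, and that $|b|<|r|/12$ for all pieces $b$. Then every non-trivial element of $N$ is a reduced product $y_1y_2y_3$, where some cyclically reduced $r\in R$ is a reduced product $y_2y_4$ with $|y_2|>\frac34|r|$.
\end{quote}

\begin{lem}\label{lem:green}
For every non-trivial $y\in N$ there is a $g\in U^+$ such that the path from $o$ to $yo$ shares a subpath of length greater than $2\ell/3$ with $g\alpha$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the half-edge at $o$ with stabiliser $H^+$. If an element has syllables $a_1,\dots,a_k$, then the half-edges
\[\epsilon,\quad a_1\epsilon,\quad a_1a_2\epsilon,\quad\dots,\quad a_1\cdots a_k\epsilon\]
form a path without backtracking. For an element of $R$, all of them except perhaps the first and the last lie on its axis, in the direction of translation. The elements of $R$ have length at least $2\ell$.

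If $r=bc$ and $r'=bc'$ are semi-reduced forms of elements of $R$, then the axes of $r$ and $r'$ share at least $|b|-1$ half-edges, on which the two directions of translation agree. Write $r=gx^{\pm1}g^{-1}$ and $r'=g'x^{\pm1}g'^{-1}$ with $g,g'\in U^+$. If $|b|\geq6\ell_0+3$, then $g^{-1}g'$ commutes with $x$ by Lemma~\ref{lem:overlap}. So $r'=r^{\pm1}$, and the directions force $r'=r$. Thus every piece has length less than $6\ell_0+3<2\ell/12$, and the quoted theorem applies.

For the resulting product $y=y_1y_2y_3$, the path from $o$ to $yo$ shares at least $|y_2|-1>3\ell/2-1$ half-edges with the axis of $y_1ry_1^{-1}$. This axis is a translate of $\alpha$ under $U^+$.
\end{proof}

\subsection{Chirality and the intersection property}

\begin{prop}\label{prop:infinite}
The group $N$ satisfies {\rm(N1)}, {\rm(N2)} and {\rm(N3)}.
\end{prop}

\begin{proof}
Since $W$ fixes $o$, Lemma~\ref{lem:green} gives (N1).

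Suppose that $N$ is normal in $U$. Then $\rho_0x\rho_0\in N$, and the path from $o$ to $\rho_0x\rho_0o$ is $\rho_0\lambda$. By Lemmas~\ref{lem:green} and~\ref{lem:overlap}, we have $g^{-1}\rho_0\in x^kZ_Sx^{-i}$ for some $g\in U^+$. Hence $Z_S$ contains an odd element $z$. But then \eqref{eq:commutator} and (T2) give a non-trivial element of $N\cap W$. This proves (N3).

For (N2), let $y=f'w\in N$ with $f'\in E_j$ and $w\in W$. We use induction on the distance from $o$ to $yo$. If this is zero, then $w=1$ by (N1). Otherwise, by Lemma~\ref{lem:green}, the path from $o$ to $yo$ contains a subpath $\mu$ of some $g\alpha$, $g\in U^+$, whose length lies between $2\ell/3$ and $\ell$. All labels on $\mu$ belong to $\cS_j$. After replacing $g$ by some $gx^i$, we may assume that $\mu\cap g\lambda$ has length at least $\ell_0$. If $g\in Ew_1$ with $w_1\in W$, then every member of $w_1S$ occurs as a label on $\mu$, and so $w_1S\subseteq\cS_j$.

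It follows that $w_1^{-1}G_0,\dots,w_1^{-1}G_{j-1}$ are incident with all members of $S$. By (T1), the element $\gamma_1=w_1\gamma w_1^{-1}$ lies in $W_j$. The labels on $g\alpha$ belong to the sets $\gamma_1^iw_1S\subseteq\cS_j$. As $g\alpha$ contains a vertex of $E_jo$, all its vertices lie in $E_jo$. The element $x_1=gxg^{-1}\in E\gamma_1$ therefore maps some vertex of $E_jo$ into $E_jo$, and this forces $x_1\in E_j\gamma_1$.

Let $v$ and $v'$ be the endpoints of $\mu$, with $v$ nearer to $o$. Choose $\delta=\pm1$ so that $x_1^\delta$ translates in the direction from $v'$ to $v$. The distance from $v$ to $x_1^\delta v'$ is at most $\ell/3$, which is less than the length of $\mu$. By the triangle inequality, $x_1^\delta yo$ is nearer to $o$ than $yo$ is. Since $x_1^\delta y\in N\cap E_j\gamma_1^\delta w$, induction gives $\gamma_1^\delta w\in W_j$. Hence $w\in W_j$.
\end{proof}

\section{The main theorem and its consequences}

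Propositions~\ref{prop:N}, \ref{prop:necessary}, \ref{prop:metabelian}, \ref{prop:finite} and~\ref{prop:infinite} combine to give the following result, which contains Theorem~\ref{thm:main}. The extensions in Proposition~\ref{prop:finite} have unbounded size, since $L$ can be arbitrarily large.

\begin{thm}\label{thm:detailed}
An orientably regular polytope $\cK$ of rank $n\geq3$ has a chiral extension if and only if it has a twist. Suppose moreover that $\cK$ is finite.
\begin{enumerate}
\item If $\cK$ has a chiral extension, then it has infinitely many finite ones.
\item If $Z=Z^+$ and $\aut(\cK)$ is soluble, then $\cK$ has infinitely many finite chiral extensions with soluble automorphism group.
\item If $Z=1$ and $\cK$ is not flat, then infinitely many alternating groups are automorphism groups of chiral extensions of $\cK$.
\end{enumerate}
\end{thm}

\subsection{Polyhedra and toroids}

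\begin{coro}\label{coro:rank3}
A finite orientably regular polyhedron has a chiral extension if and only if $\rho_0$ moves at least one facet.
\end{coro}

\begin{proof}
Suppose that $\rho_0\in Z$. Then $W=W_1Z$, so $\cK$ is flat, and an element $\gamma$ satisfying (T1) fixes all vertices. The commutator of $\gamma$ and $\rho_0$ fixes all vertices and all facets, so it lies in $W_1\cap H=\langle\rho_1\rangle$. Being even, it is trivial, and (T2) fails.

Suppose that $\rho_0\notin Z$. Every odd element of the dihedral group $H$ is conjugate to $\rho_0$ or to $\rho_1$. So if $Z\neq Z^+$, then $\rho_1\in Z$, and $\rho_2\rho_1\rho_2\in W_1\cap H=\langle\rho_1\rangle$. Then $\rho_2$ is central and $Z=H$ contains $\rho_0$, a contradiction. Hence $Z=Z^+$ and $(\cS,1)$ is a twist.
\end{proof}

A regular toroid is a quotient $\cU/\Lambda$ of a regular tessellation $\cU$ of Euclidean $d$-space by a sublattice $\Lambda$ of its translation lattice $\Lambda_0$. By \cite[Sections 1D, 6D and 6E]{ARP}, those with $d\geq2$ that are polytopes are the following:
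\begin{itemize}
\item $\{4,3^{d-2},4\}_{(a^k,0^{d-k})}$ with $a\geq2$ and $k\in\{1,2,d\}$;
\item $\{3,6\}_{\mathbf a}$ and $\{6,3\}_{\mathbf a}$, where $\mathbf a=(a,0)$ with $a\geq2$, or $\mathbf a=(a,a)$ with $a\geq1$;
\item $\{3,3,4,3\}_{\mathbf a}$ and $\{3,4,3,3\}_{\mathbf a}$, where $\mathbf a=(a,0,0,0)$ or $(a,a,0,0)$ with $a\geq2$.
\end{itemize}
In each case $\Lambda\subseteq a\Lambda_0$.

\begin{proof}[Proof of Theorem~\ref{thm:toroids}]
Assume first that $a\geq2$. Lift an element $z\in Z$ to a symmetry of $\cU$ with linear part $B$. Comparing its effect on the centres of a facet and of a translate of that facet gives $Bv-v\in\Lambda$ for all $v\in\Lambda_0$. Let $v$ be a shortest non-zero vector of $\Lambda_0$. The non-zero vectors of $\Lambda$ are at least twice as long as $v$. So either $Bv=v$, or $Bv=-v$ and $2v\in\Lambda$.

If $\cU$ is not cubic, the shortest vectors form an irreducible root system, of type $A_2$ or $D_4$. Hence $B=\pm1$, and $z$ is even because $d$ is even. If $\cU$ is cubic, then $\Lambda_0=\bZ^d$, and $2v\in\Lambda$ only when $\Lambda=2\bZ^d$. In all other cubic cases $B=1$, and so $z=1$. For all these toroids $(\cS,1)$ is a twist.

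Now let $\cU$ be cubic with $\Lambda=2\bZ^d$. Place the centres of the facets at the points of $\bZ^d$, so that $\rho_0$ is the map $x_1\mapsto-x_1$ and the base vertex is $(\frac12,\dots,\frac12)$. Then $\rho_0\in Z$ and the toroid is flat. An element $\gamma$ satisfying (T1) fixes all vertices, so it is a product of some of the maps $x_i\mapsto1-x_i$. Each of these commutes with $\rho_0$ modulo $\Lambda$. Thus there is no twist.

The two toroids with $a=1$ are covered by Corollary~\ref{coro:rank3}. The map $\{6,3\}_{(1,1)}$ has three hexagons. Here $\rho_0$ fixes the two that contain the base edge, and hence all three. In $\{3,6\}_{(1,1)}$ the base triangle has three distinct neighbours, and $\rho_0$ interchanges two of them.
\end{proof}

A cubic toroid with $\Lambda\neq2\bZ^d$ has more than $2^d$ facets, so it is not flat. We have just seen that $Z=1$ for such a toroid, and so Theorem~\ref{thm:detailed}(3) applies to it.

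\subsection{Examples}

We use a variant of Danzer's construction \cite{Danzer}. Let $\cL$ be a finite orientably regular $(n-1)$-polytope with group $H=\langle\rho_0,\dots,\rho_{n-2}\rangle$. Let $V$ be a normal subgroup of $H$, and let $\cB$ be the set of $V$-orbits on the facets of $\cL$. In $W=\bF_2^{\cB}\rtimes H$, let $\rho_{n-1}$ be the basis vector belonging to the orbit of the base facet.

The retraction $W\to H$ shows that $H\cap W_j=\langle\rho_j,\dots,\rho_{n-2}\rangle$ for all $j$. By \cite[Proposition 2E16]{ARP}, $W$ is the group of a regular $n$-polytope $\cL[V]$, which is clearly orientable. Its facets correspond to the vectors in $\bF_2^{\cB}$, and $Z$ is the kernel of the action of $H$ on $\cB$. It is flat exactly when every member of $\cB$ contains a facet through the base vertex of $\cL$. In particular, passing from $\cL$ to $\cL[1]$ does not change $Z$ and preserves non-flatness.

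\begin{exam}
Start with the square and apply $\cL\mapsto\cL[1]$ repeatedly. In every rank this gives a polytope with $Z=1$ whose group is a $2$-group. By Theorem~\ref{thm:detailed}(2), every rank greater than $3$ has infinitely many finite chiral polytopes with soluble automorphism group. For ranks up to $6$, see \cite{CFH,Zhang}.
\end{exam}

\begin{exam}
Let $\alpha_0,\alpha_1,\alpha_2$ be the distinguished generators of the group $\alt(5)$ of the hemi-icosahedron $\{3,5\}_5$. For $k\in\{1,3\}$ let $D_k$ be the dihedral group of order $2k$, generated by involutions $a$ and $b$ with $(ab)^k=1$. The elements $(\alpha_0,a)$, $(\alpha_1,b)$ and $(\alpha_2,a)$ generate $\alt(5)\times D_k$. By the quotient criterion \cite[Theorem 2E17]{ARP}, they define a regular polyhedron $\cL_k$, and it is orientable.

Take $V=D_k$. Then $\cB$ is the set of the ten triangles of the hemi-icosahedron, only five of which contain a given vertex. So $\cK_k=\cL_k[D_k]$ is a non-flat $4$-polytope with $Z=D_k$, and (T1) imposes no condition when $S=\cS$.

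For $k=1$, the group $Z$ is generated by a central odd element, so $\cK_1$ has no chiral extension. Applying $\cL\mapsto\cL[1]$ repeatedly gives non-flat polytopes without a chiral extension in every rank $n\geq4$.

For $k=3$, the group $Z$ again contains odd elements, so $\gamma=1$ does not give a twist. However, the centraliser of $\gamma=ab$ in $Z$ is $Z^+$. Thus $\cK_3$ has infinitely many finite chiral extensions.
\end{exam}

\end{document}
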